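\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\shc}{\operatorname{shc}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calN}{\mathcal N}

\begin{document}

\title{A Ladder Formula for the Adjoint Unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Kontsevich integral of the unknot on the adjoint color, in
all degrees and in the space of trivalent graphs itself. The answer is an
explicit series in Vogel's ladder diagrams. It shows that the ``universal''
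formula for the quantum dimension of a simple Lie algebra is an identity
between diagrams, with nothing inverted and no torsion discarded. Our main
tool is a determinant computation in a family of representations of the
braid group on three strands. Combining the result with Wheeling, we obtain
closed formulas for the pairings of wheels with $\Omega$, for the adjoint
Hopf link, and for the logarithm of the LMO invariant of every lens space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In his manuscript ``The universal Lie algebra'' \cite{V2}, P.~Vogel
attached three numbers $\alpha_1,\alpha_2,\alpha_3$ to each simple Lie
algebra $\mathfrak g$. He proposed that formulas which are uniform in these
numbers come from a single object, made of trivalent diagrams and defined
over his algebra $\Lambda$. Many such formulas have been found since. A
basic one for topology is Westbury's formula \cite{W1} for the quantum
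dimension of the adjoint representation,
\begin{equation}\label{eq:Westbury}
  \dim_q\mathfrak g=\prod_{i=1}^3
  \frac{\sinh\bigl(\hbar(\alpha_i-2t)/4\bigr)}{\sinh(\hbar\alpha_i/4)},
  \qquad t=\alpha_1+\alpha_2+\alpha_3 .
\end{equation}
It underlies the universal Chern--Simons partition function of Mkrtchyan
and Veselov \cite{MV}.

Is \eqref{eq:Westbury} an identity between diagrams, as Vogel's proposal
would have it? The derivations known to us do not decide this. Those that
use root systems concern only Lie algebras, and there are non-zero diagrams
that no semisimple Lie superalgebra detects \cite{V1}. Those that use
braid matrices \cite{W2,MM} work with a six-dimensional space of four-point
invariants. For diagrams that is an additional hypothesis, and localizing in
order to reach it loses information, because $\Lambda$ has zero divisors
\cite{V1}. (For recent work on the diagrammatic side of universality, see
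\cite{KS}.) In this paper we answer the question affirmatively.

\subsection{The main result: a ladder formula for the unknot}

All diagrams are taken over $\bbQ$, modulo the AS and IHX relations, and all
spaces are completed by degree. We use the following notation.

\begin{itemize}
\item We write diagrams as contractions in a Lie algebra with an invariant
metric $(\cdot,\cdot)$ and dual bases $e_i,e^i$, summing over repeated
indices. This is only a way to fix the orientations of vertices. The chord
between two strands is $\Psi=\ad e_i\otimes\ad e^i$.

\item $\Lambda$ is the space of totally antisymmetric combinations of
connected diagrams with three legs. An element of $\Lambda$ may be inserted
at a trivalent vertex of a connected diagram, and the result does not depend
on the vertex. This makes $\Lambda$ a commutative graded algebra, acting on
the connected diagrams that have a trivalent vertex \cite{V1}.

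\item $t\in\Lambda$ is the triangle, with
$[[e_i,a],[e^i,b]]=-t[a,b]$. Inserting the bubble $\ad e_i\ad e^i$ in an edge
of such a diagram multiplies it by $2t$.

\item The \emph{ladder} $x_n$ is the prism over an $(n+1)$-gon with one
vertex removed. With signs,
\begin{equation}\label{eq:ladder}
  \tr_1\bigl((\ad a\otimes1)\Psi^n\bigr)=(-1)^{n-1}x_n\ad a ,
\end{equation}
where $\tr_1$ closes the first strand. The ladders belong to $\Lambda$, and
$x_1=2t$, $x_2=t^2$ \cite{V1,K}.

\item For $\lambda\in\Lambda$, $[\lambda]$ is the two-legged diagram obtained
by inserting $\lambda$ in the bubble. Two-legged diagrams are multiplied by
composition, so $[\lambda][\mu]=[2t\lambda\mu]$. Joining the legs of
$[\lambda]$ gives $\lambda\theta$, where $\theta$ is the theta graph.

\item $\nu\in\mathcal A(\uparrow)$ is the Kontsevich integral of the
$0$-framed unknot. For $D\in\mathcal A(\uparrow)$, $D_{\ad}$ is the
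two-legged diagram obtained by treating the skeleton as one more line of the
diagram. The map $D\mapsto D_{\ad}$ is multiplicative.

\item $\shc y=(\sinh y)/y$, and
$\sum_{m\ge1}b_{2m}y^{2m}=\frac12\log\shc(y/2)$.
\end{itemize}

\begin{definition}\label{def:Upsilon}
Define $\pi_k\in\Lambda$ by
\begin{equation}\label{eq:Pi}
  \Pi(z):=\frac{1-2tz}{3-2tz}\Bigl(3-4(1-tz)\sum_{n\ge1}x_nz^n\Bigr)
  =\exp\Bigl(-\sum_{k\ge1}\frac{\pi_k}{k}z^k\Bigr),
\end{equation}
and set
\begin{equation}\label{eq:r}
  r_{2m}:=\frac12\sum_{j=1}^{2m-1}(-1)^{j-1}\binom{2m}{j}(2t)^{2m-1-j}\pi_j,
  \qquad
  \Upsilon:=\sum_{m\ge1}2^{1-2m}b_{2m}r_{2m}.
\end{equation}
\end{definition}

Thus $\pi_1=4t$, $\pi_2=8t^2$, $\pi_3=12t^3+4x_3$, and
$\Upsilon=\frac{t}{24}-\frac{t^3+x_3}{5760}+\cdots$. Below,
$(e^{2t\Upsilon}-1)/2t$ stands for the series
$\sum_{k\ge1}(2t)^{k-1}\Upsilon^k/k!$. No division takes place in $\Lambda$.

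\begin{theorem}\label{thm:main}
(Proof in Section~\ref{sec:formula}, version in Vogel's parameters in
Theorem~\ref{thm:Vogel}.) The adjoint value of the unknot is
\[
  \nu_{\ad}=\exp[\Upsilon]=1+\left[\frac{e^{2t\Upsilon}-1}{2t}\right].
\]
\end{theorem}

\begin{remark}
The proof needs no generating set for $\Lambda$ and none of Kneissler's
relations between ladders \cite{K}. Those relations enter only when we
rewrite the answer in the form \eqref{eq:Westbury}. We make no claim about
colors other than the adjoint.
\end{remark}

\subsection{Plan of the proof}

The element $\nu^{-1}$ is a matrix coefficient of an associator, so it can
be computed inside the space of diagrams with four legs. There the IHX
relation says that a chord acts with rank one on antisymmetric vectors. We
show that this fact and invariance reduce the matrix coefficient to a
polynomial in certain moments $y_k$, and that the polynomial is the same for
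every module with these properties. We then build finite dimensional modules
whose moments fill a Zariski dense set. In each of them the associator gives
a representation of the braid group, and one determinant evaluates the matrix
coefficient as a product over eigenvalues. This identifies the polynomial.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} states the known results that we use.
Section~\ref{sec:lemmas} treats diagrams with four legs, and
Section~\ref{sec:formula} proves Theorem~\ref{thm:main}.
Section~\ref{sec:comp} contains the applications: the pairings of wheels with
$\Omega$, Vogel's parameters, the Hopf link and lens spaces.

\subsection{Credits}

The study of the chord $\Psi$ on symmetric and antisymmetric tensors, and of
the ladders, is due to Vogel and Kneissler \cite{V1,V2,K}. The idea of reading
a quantum dimension off a representation of the three-strand braid group is
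due to Tuba and Wenzl \cite{TW}. It is used for Vogel's plane and the
exceptional series in \cite{W2,MM,MST}. The series \eqref{eq:Pi} plays the
role of the Perelomov--Popov generating function for Casimir eigenvalues.

\section{Preliminaries}\label{sec:prelim}

\subsection{Associators}

Fix a rational Drinfeld associator $\Phi(A,B)$ \cite{D}. It satisfies
$\Phi(A,0)=1$ and $\Phi(B,A)=\Phi(A,B)^{-1}$. When $A+B+C$ is central, it
also satisfies the hexagon equation
\begin{equation}\label{eq:hex}
  e^{A/2}\Phi(C,A)\,e^{C/2}\Phi(B,C)\,e^{B/2}\Phi(A,B)=e^{(A+B+C)/2}.
\end{equation}
Place $\Phi(t_{12},t_{23})$ on three strands, where $t_{ij}$ is the chord
between strands $i$ and $j$. Join strands $1,2$ by a cup at the source and
strands $2,3$ by a cap at the target. The resulting element of
$\mathcal A(\uparrow)$ is $\nu^{-1}$ \cite{LM}.

\subsection{Wheels and Wheeling}

This subsection is needed only in Section~\ref{sec:comp}. Let $\mathcal B$ be
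the algebra of diagrams with unordered legs, and let
$\chi\colon\mathcal B\to\mathcal A(\uparrow)$ be symmetrization. Components
without legs are allowed on both sides. For $D,D'\in\mathcal B$, let
$\hat DD'$ be the sum of all gluings of all legs of $D$ to some legs of $D'$,
and let $\langle D,D'\rangle$ be the part of this sum that has no legs. Let
$\omega_{2m}=\tr(\ad x)^{2m}$ be the wheel, and put
$\Omega=\exp\sum_mb_{2m}\omega_{2m}$.

\begin{theorem}[Bar-Natan, Le and Thurston \cite{BLT}]\label{thm:BLT}
We have $\nu=\chi\Omega$, and $\chi\hat\Omega$ is an isomorphism of algebras.
The Kontsevich integral of the $0$-framed Hopf link with an open component
$x$ and a closed component $y$ is
$\chi_x\chi_y\bigl(\Omega_y\exp(x,y)\bigr)$, where $(x,y)$ is the strut with
ends $x$ and $y$.
\end{theorem}

\begin{theorem}[Bar-Natan and Lawrence {\cite[Sections~3.2 and~5.1]{BL}}]
\label{thm:BL}
We have $\hat D\Omega=\langle D,\Omega\rangle\Omega$ for $D\in\mathcal B$, and
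the map $D\mapsto\langle D,\Omega\rangle$ is multiplicative. Let $p>0$, let
$L_{p,q}$ be the $p/q$ surgery on the unknot, and let $s(q,p)$ be the
Dedekind sum. Then
\[
  \hat Z^{\mathrm{LMO}}(L_{p,q})
  =\langle\Omega_x^{-1}\Omega_{x/p},\Omega_x\rangle\,e^{-s(q,p)\theta/4}.
\]
\end{theorem}

\subsection{Vogel's parameters}

Let $\calR$ be the ring of symmetric polynomials in
$\alpha_1,\alpha_2,\alpha_3$. Put $t=\sum\alpha_i$,
$\varpi=\prod(t+\alpha_i)$ and $\calR_0=\bbQ[t]\oplus\varpi\calR$. The next
theorem is also needed only in Section~\ref{sec:comp}.

\begin{theorem}[Kneissler \cite{K}, Vogel \cite{V1,V2}]\label{thm:KV}
There is a homomorphism of graded algebras $\varphi\colon\calR_0\to\Lambda$
with $\varphi(t)=t$ which sends
\begin{equation}\label{eq:KV}
  \frac{tz(2-3tz)}{(1-t^2z^2)(1-2tz)}
  -\frac{\varpi z^3(3-2tz)}{2(1+tz)(1-2tz)\prod_i(1-\alpha_iz)}
\end{equation}
to $\sum_nx_nz^n$. For example, $x_3=\varphi(4t^3-\frac32\varpi)$.
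\end{theorem}

\section{Some lemmas about four legs}\label{sec:lemmas}

\subsection{Four-point systems}

Present the symmetric group as
$S_3=\langle\tau,\rho\mid\tau^2=\rho^3=(\tau\rho)^2=1\rangle$. Put
$N=1+\rho+\rho^2$, and write $\bar f=(\rho-\rho^2)f$.

\begin{definition}\label{def:system}
Let $K$ be a commutative $\bbQ$-algebra with a chosen element $t$. A
\emph{system} over $K$ consists of a $K[S_3]$-module $V$, a $K$-linear
endomorphism $A$ of $V$ commuting with $\tau$, a vector $T\in V$, and a
$K$-linear map $\ell\colon K[A]f_0\to K$, where $f_0:=\bar T$. With
$B=\rho A\rho^{-1}$ and $C=\rho^{-1}A\rho$, we require:
\begin{enumerate}
\item[(a)] $A+B+C=-2t$;
\item[(b)] $\tau T=-T$, $NT=0$ and $AT=-tT$;
\item[(c)] $A\bar f=\ell(f)T$ for all $f\in K[A]f_0$, $\ell(f_0)=3t$, and
$\ell$ vanishes on $S_3$-invariant vectors.
\end{enumerate}
A \emph{cap} is a $K$-linear map $w$ from $V$ to some $K$-module such that
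$w\tau=w$ and $wA=-2tw$.
\end{definition}

In any system we define the \emph{moments} $y_k\in K$ and vectors
$f_k,g_k\in K[A]f_0$ by the recursion
\begin{equation}\label{eq:rec}
  y_k=\ell(f_k),\qquad
  g_k=\bigl(A+\tfrac43t\bigr)f_k-\tfrac13y_kf_0,\qquad
  f_{k+1}=\bigl(A+\tfrac23t\bigr)g_k .
\end{equation}
In particular $y_0=3t$. Let $P=\bbQ[t,y_1,y_2,\ldots]$ be a polynomial ring.
Each system gives an evaluation map $P\to K$.

\begin{lemma}\label{lem:straight}
The vectors $g_k$ are $S_3$-invariant. The vectors $f_k$ satisfy
$\tau f_k=f_k$ and $Nf_k=0$.
\end{lemma}

\begin{proof}
All these vectors are fixed by $\tau$, because $f_0$ is, and $Nf_0=0$.
Suppose that $f\in K[A]f_0$ and $Nf=0$. Then $\rho f=\frac12(\bar f-f)$ and
$\rho^2f=-\frac12(\bar f+f)$. By (c),
\[
  Bf=-\tfrac12\rho\bigl(Af+\ell(f)T\bigr),\qquad
  Cf=-\tfrac12\rho^2\bigl(Af-\ell(f)T\bigr),
\]
and so
\begin{equation}\label{eq:sum}
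  (A+B+C)f=\tfrac32Af-\tfrac12NAf-\tfrac12\ell(f)f_0 .
\end{equation}
Taking $f=f_k$ and using (a), we get $g_k=\frac13NAf_k$, which is fixed by
$\rho$. Then $NAg_k=(A+B+C)g_k=-2tg_k$, and hence $Nf_{k+1}=0$. The lemma
follows by induction.
\end{proof}

\begin{corollary}\label{cor:universal}
Let $W$ be a rational noncommutative polynomial in $t,A,\tau,\rho$. There is
a polynomial $c_W\in P$ such that $w(WT)=c_W\,w(f_0)$ for every system and
every cap $w$.
\end{corollary}

\begin{proof}
We have $T=-\frac13\bar f_0$. By Lemma~\ref{lem:straight}, $S_3$ acts on the
vectors $g_k,f_k,\bar f_k$ by fixed rational formulas. The action of $A$ on
them is given by \eqref{eq:rec} and by $A\bar f_k=-\frac13y_k\bar f_0$. So
$WT$ is a combination of these vectors, with coefficients in $P$ that do not
depend on the system. A cap kills $\bar f_k$, since
$\tau\bar f_k=-\bar f_k$. Finally, \eqref{eq:rec} expresses $f_k$ and $g_k$ as
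fixed elements of $P[A]$ applied to $f_0$, and $wA=-2tw$.
\end{proof}

\subsection{The generating series}

Put $\zeta=(u+\frac23t)(u+\frac43t)$. It is invariant under
$u\mapsto-2t-u$. Define two series in $P[[u^{-1}]]$ by
\begin{equation}\label{eq:Delta}
  \Delta(u)=1-\tfrac13\bigl(u+\tfrac23t\bigr)\sum_{k\ge0}y_k\zeta^{-k-1},
  \qquad
  \tilde\Pi=\frac{u+2t}{u}\cdot\frac{\Delta(-2t-u)}{\Delta(u)} .
\end{equation}
We regard $\tilde\Pi$ as a series in $z=-1/u$. Using $\tilde\Pi$ in place of
$\Pi$ in Definition~\ref{def:Upsilon} gives elements
$\tilde\pi_k,\tilde r_{2m}\in P$.

\begin{lemma}\label{lem:resolvent}
In every system,
$\Delta(u)^{-1}=1+\frac13\sum_{n\ge1}\ell(A^{n-1}f_0)u^{-n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rec},
\[
  (u-A)\bigl((u+\tfrac23t)f_k+g_k\bigr)
  =\zeta f_k-f_{k+1}-\tfrac13(u+\tfrac23t)y_kf_0 .
\]
Multiply by $\zeta^{-k-1}$ and sum over $k$. This gives
\[
  \sum_k\zeta^{-k-1}\bigl((u+\tfrac23t)f_k+g_k\bigr)=\Delta(u)(u-A)^{-1}f_0 .
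\]
Now apply $\ell$, which kills each $g_k$. We get
$3(1-\Delta)=\Delta\cdot\ell\bigl((u-A)^{-1}f_0\bigr)$, as required.
\end{proof}

\subsection{The system of diagrams}\label{sec:diagrams}

Write a diagram with four legs as $D(a_1,a_2,a_3,a_4)$. Set
\begin{gather*}
  \tau D=D(a_2,a_1,a_3,a_4),\qquad \rho D=D(a_2,a_3,a_1,a_4),\\
  AD=D([e_i,a_1],[e^i,a_2],a_3,a_4).
\end{gather*}
Then $A$, $B$ and $C$ are the chords $t_{12}$, $t_{23}$ and $t_{13}$. Let
\[
  T=([a_1,a_2],[a_3,a_4]),\qquad v=(a_1,a_2)(a_3,a_4),\qquad
  w(D)=D(e_i,e^i,\cdot,\cdot).
\]
The diagram $v$ is disconnected. Directly from the definitions, $Bv=-T$ and
$Cv=T$. Hence
\begin{equation}\label{eq:Av}
  A\rho v=\rho T,\qquad A\rho^2v=-\rho^2T .
\end{equation}

\begin{proposition}\label{prop:diagrams}
The connected diagrams with four legs form a system over $\Lambda$. The map
$w$ is a cap, and $w(f_0)=-2[1]$. The evaluation map $P\to\Lambda$ sends
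$\tilde\Pi$ to $\Pi$.
\end{proposition}

\begin{proof}
By invariance, the Casimir acting on legs $1,2,3$ together equals the Casimir
acting on leg $4$. So $3\cdot2t+2(A+B+C)=2t$, which is (a). The three
statements in (b) are AS, IHX and the definition of $t$. Clearly $w\tau=w$,
and $wA=-2tw$ because a chord across a cap is minus a bubble. Also
$w(\rho T)=-[1]$ and $w(\rho^2T)=[1]$, so $w(f_0)=-2[1]$.

For (c), define the three-legged diagram
$D^\flat(a,b,c)=(a,[e_i,e_j])\,D(e^i,e^j,b,c)$. The IHX relation gives
\[
  A(1-\tau)D=D^\flat([a_1,a_2],a_3,a_4).
\]
If $D^\flat\in\Lambda$, the right side is $D^\flat\cdot T$. For
$f\in\Lambda[A]f_0$ put $\ell(f)=(\rho f)^\flat$. Since
$\bar f=(1-\tau)\rho f$ and $(\tau D)^\flat=-D^\flat$, property (c) follows
once we know that $\ell$ takes values in $\Lambda$ and that $\ell(f_0)=3t$.

By \eqref{eq:Av} we have $f_0=A(\rho v+\rho^2v)$ and
$A(\rho v-\rho^2v)=-T$. Therefore
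\[
  A^{n-1}f_0=2A^n\rho^2v-(-t)^{n-1}T .
\]
The diagram $(\rho A^n\rho^2v)^\flat$ is the left side of \eqref{eq:ladder}.
Also $T^\flat=-2t$, and $NT=0$ gives $T^\flat+2(\rho T)^\flat=0$, so
$(\rho T)^\flat=t$. Hence
\[
  \ell(A^{n-1}f_0)=2(-1)^{n-1}x_n+(-t)^n\in\Lambda .
\]
For $n=1$ this is $3t$, and (c) is proved.

Put $X=\sum x_nz^n$. Lemma~\ref{lem:resolvent} now reads
$\Delta(u)^{-1}=1-\frac23X-\frac{t}{3(u+t)}$. By \eqref{eq:Delta},
\[
  (u+\tfrac43t)\Delta(u)+(u+\tfrac23t)\Delta(-2t-u)=2(u+t).
\]
Dividing by $\Delta(u)$, we find
\[
  \frac{\Delta(-2t-u)}{\Delta(u)}=\frac{3u-4(u+t)X}{3u+2t}.
\]
Multiplying by $(u+2t)/u=1-2tz$ gives \eqref{eq:Pi}.
\end{proof}

\section{The ladder formula}\label{sec:formula}

\subsection{Proof modulo computations}

We use a variable $\hbar$ to record the degree. The permutation $\rho\tau$
exchanges legs $1$ and $3$. Set
\[
  S=\rho\tau\,\Phi(\hbar A,\hbar B).
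\]
Since $\Phi(A,0)=1$, we can write
$\Phi(\hbar A,\hbar B)=1+\sum_{k\ge0}\Phi_kBA^k$, where the $\Phi_k$ are
series in $\hbar$ whose coefficients are polynomials in $A$ and $B$. Put
$W=-\rho\tau\sum_k(-2t)^k\Phi_k$. If a vector $v$ satisfies $\tau v=v$ and
$BA^kv=-(-2t)^kT$ for all $k\ge0$, then
\begin{equation}\label{eq:Sv}
  Sv=\rho v+WT .
\end{equation}
Let $c\in P[[\hbar]]$ be the series obtained by applying
Corollary~\ref{cor:universal} to each coefficient of $W$.

\begin{proposition}\label{prop:c}
In $P[[\hbar]]$,
\[
  1-4tc=\exp\Bigl(-2t\sum_{m\ge1}2^{1-2m}b_{2m}\tilde r_{2m}\hbar^{2m}\Bigr).
\]
Moreover, $\tilde\pi_{2m}=2t\,\tilde r_{2m}$ in $P$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v$ and $w$ from Section~\ref{sec:diagrams}. The diagram $A^kv$ is
$(-1)^k$ times $v$ with $k$ bubbles on the first strut. Applying $B$ makes it
connected, and then each bubble is a factor $2t$. So \eqref{eq:Sv} applies.

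The diagram $w(Sv)$ is the associator with a cup on strands $1,2$ and a cap on
strands $2,3$, so it equals $\nu_{\ad}^{-1}$. The diagram $w(\rho v)$ is the
unit. By Proposition~\ref{prop:diagrams}, $\nu_{\ad}^{-1}=1+[-2c]$, where $c$
is evaluated in $\Lambda$ and $\hbar=1$.

The ring $P$ is a domain. We may therefore subtract $1$ from both sides of
Proposition~\ref{prop:c} and cancel $2t$ \emph{before} evaluating. This gives
$-2c=(e^{-2t\Upsilon}-1)/2t$ in the completion of $\Lambda$. Hence
$\nu_{\ad}^{-1}=\exp[-\Upsilon]$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:c}.

\subsection{Finite dimensional systems}

Fix an integer $n\ge2$ and a non-zero $t\in\bbC$. Consider the polynomials
\[
  h(u)=(u+2t)\prod_{i=1}^{2n-1}(u+\alpha_i)
  \qquad\text{with}\qquad \sum_i\alpha_i=(2n-3)t .
\]
They form an affine space. Call $h$ \emph{generic} if the $\alpha_i$ are
distinct and none of them is $0$, $2t$ or $\frac23t$. The generic polynomials
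form a dense open subset.

The ring $\bbC[u]$ is free over $\bbC[\zeta]$ with basis $1,u+\frac23t$. So we
can write uniquely
\[
  h=Q(\zeta)-\tfrac13\bigl(u+\tfrac23t\bigr)R(\zeta),
\]
with $Q$ monic of degree $n$ and $\deg R<n$. Define numbers $y_k$ by
$R/Q=\sum_ky_k\zeta^{-k-1}$. The condition on $\sum\alpha_i$ says exactly that
$y_0=3t$. Put $\zeta_0=\frac89t^2$, the value of $\zeta$ at both $u=0$ and
$u=-2t$. The condition $h(-2t)=0$ says that
\begin{equation}\label{eq:root}
  Q(\zeta_0)+\tfrac49tR(\zeta_0)=0 .
\end{equation}

\begin{lemma}\label{lem:dense}
As $h$ ranges over the generic polynomials, $(y_1,\ldots,y_{n-2})$ ranges over
a Zariski dense subset of $\bbC^{n-2}$.
\end{lemma}

\begin{proof}
The $y_k$ are polynomial functions of $h$, so it is enough to obtain every
value from some $h$, generic or not. Take $Q=\zeta^n$ and
$R=\sum_{k<n}y_k\zeta^{n-1-k}$, and solve \eqref{eq:root} for $y_{n-1}$.
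\end{proof}

Now let $h$ be generic. Then $h(0)\ne0$, so $Q(\zeta_0)$ and $R(\zeta_0)$ are
not both zero. By \eqref{eq:root}, $Q(\zeta_0)\ne0$. Let
$M=\bbC[\zeta]/(Q)$. Since $R$ is a polynomial, the rule
$\ell(\zeta^k)=y_k$ defines a linear function on $M$.

Let $V=M\otimes\bbC^3$, with $S_3$ permuting the coordinates of $\bbC^3$ and
$\tau$ exchanging the first two. For $\mu\in M$ put
$g(\mu)=\mu\otimes(1,1,1)$ and $f(\mu)=\mu\otimes(-1,-1,2)$. The vectors
$g(\mu)$ and $f(\mu)$ span the $+1$ eigenspace $V^+$ of $\tau$. The vectors
$\bar f(\mu)$ form its $-1$ eigenspace $V^-$. Put $T=-\frac13\bar f(1)$ and
$\ell\bigl(g(\mu')+f(\mu)\bigr)=\ell(\mu)$, and define
\begin{gather*}
  Ag(\mu)=-\tfrac23t\,g(\mu)+f(\zeta\mu),\qquad A\bar f(\mu)=\ell(\mu)T,\\
  Af(\mu)=-\tfrac43t\,f(\mu)+g(\mu)+\tfrac13\ell(\mu)f(1).
\end{gather*}

\begin{lemma}\label{lem:model}
These data form a system over $\bbC$ with moments $y_k$. In addition:
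\begin{enumerate}
\item On $V^+$ the characteristic polynomial of $A$ is $h$. Also
$V^-=\bbC T\oplus E$, where $AE=0$ and $\dim E=n-1$.
\item The series $\tilde\Pi$ evaluates to
$\prod_i\bigl(1-(2t-\alpha_i)z\bigr)/(1-\alpha_iz)$.
\item There is $v\in V^+$ with $Nv\ne0$, $Av=-2tv$ and $Bv=-T$. It satisfies
\eqref{eq:Av}.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_0=\bar T=f(1)$, and (b) and (c) are immediate. The operator $A+B+C$
commutes with $\rho$, so it suffices to check (a) on $V^+$. On $g(\mu)$ this
operator equals $NA$, which gives $-2t$. On $f(\mu)$ we use \eqref{eq:sum},
whose derivation did not use (a), and again get $-2t$. Finally
$f_k=f(\zeta^k)$ and $g_k=g(\zeta^k)$, so the moments are as stated.

Without its last term $\frac13\ell(\mu)f(1)$, the operator $A$ on $V^+$ has
characteristic polynomial $Q\bigl((u+\frac23t)(u+\frac43t)\bigr)$. That term has
rank one, and it multiplies the characteristic polynomial by
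$1-\frac13(u+\frac23t)R/Q=\Delta(u)$. The product is $h$. On $V^-$ the operator
$A$ has rank one, and $AT=-tT\ne0$. This proves (1). Since $Q(\zeta)$ is
invariant under $u\mapsto-2t-u$, we have
$\Delta(-2t-u)/\Delta(u)=h(-2t-u)/h(u)$, which gives (2).

For (3), let $\mu_0=\frac13(\zeta-\zeta_0)^{-1}\in M$ and
$v=g(\mu_0)-\frac43t\,f(\mu_0)$. Then $Nv=3g(\mu_0)\ne0$. By \eqref{eq:root},
\[
  \ell(v)=\tfrac49t\,R(\zeta_0)/Q(\zeta_0)=-1 .
\]
Substituting this and $\zeta\mu_0=\frac13+\frac89t^2\mu_0$ into the definition
of $A$ gives $Av=-2tv$.

Put $\beta=Bv$. By (a), $Cv=-\beta$. Hence $A\rho v=-\rho\beta$ and
$A\rho^2v=\rho^2\beta$. The equation $A\bar v=\ell(v)T=-T$ becomes
$N\beta-\beta=T$. Applying $N$ shows that $N\beta=0$, so $\beta=-T$. Equation
\eqref{eq:Av} follows.
\end{proof}

The eigenvalue $-2t$ of $A$ on $V^+$ is simple. Let $w$ be a left eigenvector
for it, extended by zero on $V^-$. Then $w$ is a cap, and $w(v)\ne0$.

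\subsection{A braid group computation}

\begin{proposition}\label{prop:braid}
For generic $h$,
\[
  \frac{w(Sv)}{w(v)}=\prod_{i=1}^{2n-1}
  \frac{\sinh(\hbar\alpha_i/4)}{\sinh\bigl(\hbar(\alpha_i-2t)/4\bigr)} .
\]
\end{proposition}

\begin{proof}
We work over $\bbC((\hbar))$. Put $\sigma=\tau e^{\hbar A/2}$ and
$\kappa=e^{-\hbar t}$.

\emph{Relations.} Conjugation by $\rho\tau$ exchanges $A$ and $B$, so $S^2=1$.
Next, $\sigma S=\rho^{-1}e^{\hbar B/2}\Phi(\hbar A,\hbar B)$, and conjugation
by $\rho^{-1}$ sends $(A,B,C)$ to $(C,A,B)$. So $(\sigma S)^3$ is the left side
of \eqref{eq:hex} at $(\hbar A,\hbar B,\hbar C)$. Thus
\begin{equation}\label{eq:braid}
  S^2=1,\qquad (\sigma S)^3=\kappa,\qquad
  S\sigma S=\kappa\,\sigma^{-1}S\sigma^{-1}.
\end{equation}
The operator $\sigma$ is diagonalizable. It acts by $-1$ on $E$ and by $\kappa$
on $v$. Its other eigenvalues are the $2n$ distinct series
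\[
  \lambda_0=-\kappa^{1/2},\qquad
  \lambda_i=e^{-\hbar\alpha_i/2}\quad(1\le i\le2n-1).
\]
By genericity, none of the $\lambda_j$ equals $1$, $-1$ or $\kappa$, and none
has cube $\kappa$.

\emph{A determinant.} Let $\calN$ be the image of $1-S$. The involution $S$
reduces to $\rho\tau$ modulo $\hbar$, so $\dim\calN=n$. If $\sigma y=\lambda y$,
then \eqref{eq:braid} gives
\[
  (\sigma-\kappa\lambda^{-1}\sigma^{-1})Sy=(1-S)\sigma Sy\in\calN .
\]
Choose a basis $\epsilon_1,\ldots,\epsilon_{n-1}$ of $E$. It follows that for
every $\xi\ne0$ the following $n$ vectors lie in $\calN$:
\begin{align*}
  \eta_i(\xi)&=(\sigma+\kappa\sigma^{-1})S\epsilon_i
    -(\xi+\kappa\xi^{-1})(S\epsilon_i-\epsilon_i)\qquad(i<n),\\
  \eta_n(\xi)&=(\sigma-\sigma^{-1})Sv-(\xi-\xi^{-1})(Sv-v).
\end{align*}
Let $G(\xi)$ be their determinant in a basis of $\calN$. It is a Laurent
polynomial in $\xi$ with exponents between $-n$ and $n$.

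Let $\phi$ be a left eigenvector of $\sigma$ with eigenvalue $\lambda_j$. It
kills $E$ and $v$, so it kills all the vectors $\eta_i(\lambda_j)$. It does not
kill $\calN$: otherwise $\phi S=\phi$, and \eqref{eq:braid} would give
$\lambda_j^3=\kappa$. Hence $G(\lambda_j)=0$ for each $j$, and so
\begin{equation}\label{eq:G}
  G(\xi)=\gamma\,\xi^{-n}\prod_{j=0}^{2n-1}(\xi-\lambda_j)
\end{equation}
for some scalar $\gamma$.

\emph{Two special values.} For $i<n$ we have $\eta_i(1)=\eta_i(\kappa)$, and
$w$ kills this vector, because $w\sigma=\kappa w$ and $w(E)=0$. For the last
vector,
\[
  w(\eta_n(1))=(\kappa-\kappa^{-1})\,w(Sv),\qquad
  w(\eta_n(\kappa))=(\kappa-\kappa^{-1})\,w(v)\ne0 .
\]

We claim that $\eta_1(1),\ldots,\eta_{n-1}(1)$ are independent. If not, there
is a non-zero $\epsilon\in E((\hbar))$ with
$\sigma^{-1}(\sigma-1)(\sigma-\kappa)S\epsilon\in E((\hbar))$. Since $1$ is not
an eigenvalue of $\sigma$, the vector $S\epsilon$ lies in the span of $E$ and
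$v$. The lowest coefficient $\epsilon_*\ne0$ of $\epsilon$ then satisfies
$\rho\tau\epsilon_*\in E\oplus\bbC v$. Now $N$ kills $V^-$ and $\rho\tau V^-$ but
does not kill $v$, so $\rho\tau\epsilon_*\in E\subset V^-$. This is impossible,
because $V^-\cap\rho\tau V^-=0$. The claim follows.

These $n-1$ vectors are therefore a basis of $\calN\cap\ker w$. So
$G(\kappa)\ne0$ and $G(1)/G(\kappa)=w(Sv)/w(v)$. By \eqref{eq:G},
\[
  \frac{w(Sv)}{w(v)}
  =\kappa^n\prod_{j=0}^{2n-1}\frac{1-\lambda_j}{\kappa-\lambda_j}
  =\prod_{i=1}^{2n-1}\kappa^{1/2}\,\frac{1-\lambda_i}{\kappa-\lambda_i},
\]
since the factor with $j=0$ equals $\kappa^{-1/2}$. The $i$th factor on the
right is the stated quotient of hyperbolic sines.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:c}]
Let $h$ be generic. At $\hbar=0$, Proposition~\ref{prop:braid} gives
\[
  w(\rho v)/w(v)=\prod_i\alpha_i/(\alpha_i-2t)\ne0 .
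\]
We may thus normalize $w$ by $w(\rho v)=1$. Then $w(\rho^2v)=w(\tau\rho v)=1$,
and \eqref{eq:Av} gives $w(f_0)=w\bigl(A(\rho v+\rho^2v)\bigr)=-4t$. By
\eqref{eq:Sv} and Proposition~\ref{prop:braid},
\[
  1-4tc=w(Sv)
  =\prod_i\frac{\shc(\hbar\alpha_i/4)}{\shc\bigl(\hbar(2t-\alpha_i)/4\bigr)} .
\]
By Lemma~\ref{lem:model}(2), $\tilde\pi_k$ evaluates to
$\sum_i\bigl((2t-\alpha_i)^k-\alpha_i^k\bigr)$. The last product is therefore
$\exp\bigl(-\sum_m2^{1-2m}b_{2m}\tilde\pi_{2m}\hbar^{2m}\bigr)$. The binomial
theorem gives
\begin{equation}\label{eq:binom}
  \sum_{j=1}^{k}(-1)^j\binom kj(2t)^{k-j}\tilde\pi_j=-\tilde\pi_k ,
\end{equation}
and for $k=2m$ this says that $\tilde\pi_{2m}=2t\,\tilde r_{2m}$.

So both identities of the proposition hold in every generic finite dimensional
system. Coefficient by coefficient, each is a polynomial identity in $t$ and
finitely many $y_k$. As $t\ne0$ and $n$ are arbitrary, Lemma~\ref{lem:dense}
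shows that they hold in $P$.
\end{proof}

\section{Some computations}\label{sec:comp}

\subsection{Pairing a wheel with $\Omega$}

By definition, $\langle\omega_{2m},\Omega\rangle$ is a sum over all
partitions of $m$ and all $(2m)!$ ways of gluing legs. It reduces to ladders as
follows.

\begin{corollary}\label{cor:wheels}
We have $\langle\omega_{2m},\Omega\rangle=a_m\theta$, where the homogeneous
elements $a_m\in\Lambda$, of degree $2m-1$, are defined by
\[
  \sum_{m\ge1}\frac{a_m}{(2m)!}=\frac{e^{2t\Upsilon}-1}{2t}.
\]
The $a_m$ generate the same subalgebra of $\Lambda$ as the ladders do.
\end{corollary}

\begin{proof}
If $D\in\mathcal B$ has $k>0$ legs, then joining the two legs of
$(\chi D)_{\ad}$ gives $\langle\tr(\ad x)^k,D\rangle/k!$. Apply this to
$\nu=\chi\Omega$, and compare with Theorem~\ref{thm:main} in degree $2m$.

For $k\ge3$, \eqref{eq:Pi} shows that $\pi_k-\frac43kx_k$ is a polynomial in
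earlier ladders. So the relation $\pi_{2m}=2t\,r_{2m}$ of
Proposition~\ref{prop:c} expresses each even ladder through earlier ones. By
\eqref{eq:r}, $a_m$ is a non-zero multiple of $x_{2m-1}$ plus a polynomial in
earlier ladders. The last assertion follows by induction.
\end{proof}

The first two values are
\begin{equation}\label{eq:first}
  \langle\omega_2,\Omega\rangle=\frac{t\theta}{12},\qquad
  \langle\omega_4,\Omega\rangle=\frac{(9t^3-x_3)\theta}{240}.
\end{equation}

\subsection{The formula in Vogel's parameters}

\begin{theorem}\label{thm:Vogel}
The homogeneous components of
\[
  F=\frac1{2t}\left(\prod_{i=1}^3
  \frac{\shc\bigl((\alpha_i-2t)/4\bigr)}{\shc(\alpha_i/4)}-1\right)
\]
belong to $\calR_0$, and $\nu_{\ad}=1+[\varphi(F)]$.
\end{theorem}

\begin{proof}
Expanding the numerators shows that
\[
  \prod_{i=1}^3\frac{1-(2t-\alpha_i)z}{1-\alpha_iz}
  =\frac{1-3tz}{1+tz}+\frac{2\varpi z^3(1-tz)}{(1+tz)\prod_i(1-\alpha_iz)} .
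\]
The right side is what results from substituting \eqref{eq:KV} for
$\sum x_nz^n$ in \eqref{eq:Pi}. So Definition~\ref{def:Upsilon} may be carried
out in $\calR_0$, where it gives
$\pi_k=\sum_i\bigl((2t-\alpha_i)^k-\alpha_i^k\bigr)$. As in \eqref{eq:binom},
$2t\,r_{2m}=\pi_{2m}$. Hence $(e^{2t\Upsilon}-1)/2t=F$ in the completion of
$\calR_0$. Now apply $\varphi$ and Theorem~\ref{thm:main}.
\end{proof}

For a simple Lie algebra, $\theta$ evaluates to $2t\dim\mathfrak g$, and
$\dim\mathfrak g=\prod_i(\alpha_i-2t)/\alpha_i$ \cite{V2}. Joining the legs in
Theorem~\ref{thm:Vogel} therefore gives \eqref{eq:Westbury}.

\begin{remark}
The identity of diagrams has content even where \eqref{eq:Westbury} has none.
For the superalgebras $D(2,1;\alpha)$ we have $t=0$, so the adjoint quantum
dimension does not depend on $\hbar$. Yet modulo $t$, the component of $F$ that
gives $a_m/(2m)!$ is $-2^{2-2m}m\,b_{2m}\sum_i\alpha_i^{2m-1}$. For $m\ge2$
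this is non-zero on the plane $\sum\alpha_i=0$.
\end{remark}

\subsection{The adjoint Hopf link}

\begin{proposition}\label{prop:Duflo}
For every $m\ge1$,
\[
  (\chi\hat\Omega\,\omega_{2m})_{\ad}=a_m\theta+2^{1-2m}[r_{2m}].
\]
\end{proposition}

\begin{proof}
By Theorems~\ref{thm:BLT} and~\ref{thm:BL},
$\chi\hat\Omega\,\Omega=\langle\Omega,\Omega\rangle\,\nu$. The maps
$\chi\hat\Omega$ and $\langle\cdot,\Omega\rangle$ are both multiplicative, so
taking logarithms gives
\[
  \sum_mb_{2m}\,\chi\hat\Omega\,\omega_{2m}=\sum_mb_{2m}a_m\theta+\log\nu .
\]
Pass to the adjoint color, where $\log\nu$ becomes $[\Upsilon]$. Then compare
the terms of degree $2m$ and divide by $b_{2m}\ne0$.
\end{proof}

Let $d$ be a formal variable standing for a circle without vertices. The
adjoint value of the closed unknot is then
$U=d+\theta\,(e^{2t\Upsilon}-1)/2t$.

\begin{corollary}
The Kontsevich integral of the $0$-framed Hopf link, with both components
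closed and colored by the adjoint, is
\[
  U^2+\theta\,e^{2t\Upsilon}\sum_{m\ge1}\frac{2^{1-2m}}{(2m)!}\,r_{2m}.
\]
\end{corollary}

\begin{proof}
Start with the open Hopf link of Theorem~\ref{thm:BLT}. Coloring $y$ by the
adjoint means pairing its legs with
$\tr e^{\ad y}=d+\sum_m\omega_{2m}/(2m)!$. This leaves
$\chi\hat\Omega\bigl(\tr e^{\ad x}\bigr)$ on the open component. By
Proposition~\ref{prop:Duflo}, its adjoint value is
$U+\sum_m2^{1-2m}[r_{2m}]/(2m)!$. To close the component, multiply by
$\nu_{\ad}$ and join the two legs.
\end{proof}

\subsection{Lens spaces}

Theorem~\ref{thm:BL} gives the LMO invariant of a lens space as a pairing of
series of wheels. We can now evaluate that pairing.

\begin{corollary}\label{cor:lens}
We have $\log\langle\Omega,\Omega\rangle=\sum_mb_{2m}a_m\theta$, and
\begin{align*}
  \log\hat Z^{\mathrm{LMO}}(L_{p,q})
  &=\Bigl(-\frac{s(q,p)}4+\sum_{m\ge1}b_{2m}(p^{-2m}-1)\,a_m\Bigr)\theta\\
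  &=\Bigl(-\frac{s(q,p)}4+(p^{-2}-1)\frac{t}{576}
     -(p^{-4}-1)\frac{9t^3-x_3}{1382400}+\cdots\Bigr)\theta .
\end{align*}
\end{corollary}

\begin{proof}
We have $\Omega_x^{-1}\Omega_{x/p}=\exp\sum_mb_{2m}(p^{-2m}-1)\omega_{2m}$.
Apply Theorem~\ref{thm:BL} and Corollary~\ref{cor:wheels}.
\end{proof}

\subsection{A check with $sl(2)$}

For $sl(2)$, with the root of square length $2$, we have $t=2$, $d=3$,
$\theta=12$ and $x_3=32$. Both pairings in \eqref{eq:first} are then equal to
$2$. This is correct: $\langle\omega_{2m},\Omega\rangle$ evaluates to the trace
of the $2m$th power of the Weyl vector in the adjoint representation, where its
eigenvalues are $0$ and $\pm1$. Corollary~\ref{cor:lens} gives
$\log\langle\Omega,\Omega\rangle=\hbar^2/24-\hbar^4/2880+\cdots$. This agrees
with the value $\langle\Omega,\Omega\rangle=\shc(\hbar/2)$ computed in
\cite[Section~5.3]{BL}.

\end{document}
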